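\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{keywords}{Keywords}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ch}{{\rm ch}}
\newcommand{\cs}{\widetilde{\rm ch}}
\newcommand{\hch}{\widehat{\rm ch}}
\newcommand{\Kh}{\widehat K_{\rm ch}}
\newcommand{\E}{\mathsf E}
\newcommand{\tE}{\widetilde{\mathsf E}}
\newcommand{\Trs}{{\rm Tr}_s}
\newcommand{\hot}{\mathbin{\widehat\otimes}}

\begin{document}
\title{Functoriality of the direct image in free multiplicative $K$-theory, for fibres with boundary and corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

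\begin{abstract}
Berthomieu proved that the direct image defined by the fibral Euler operator is functorial on multiplicative $K$-theory, and conjectured a formula for the defect of functoriality on free multiplicative $K$-theory.

The conjecture is proved here, as an identity between $\eta$-forms modulo exact forms. It is extended to nonorientable fibres, to fibres with boundary and corners carrying absolute or relative boundary conditions, and to all graded Dirac operators with boundary conditions of reflection type.
\begin{keywords} multiplicative $K$-theory, $\eta$-forms, double fibrations, manifolds with corners, excision.
\end{keywords}
\noindent\textbf{AMS-classification:} Primary: 19L50, 58J28, secondary: 19K56, 58J20, 58J32.
\end{abstract}

\section{Introduction:}
In \cite{B1}, \cite{B2} and \cite{B3} (see also \cite{BAst}), Berthomieu studied a direct image $\pi_!$ on the free multiplicative $K$-theory $\Kh$, for submersions with closed oriented fibres. It is built from the fibral Euler operator $d+d^*$ and from an $\eta$-form $\tau$ of Bismut--Cheeger type \cite{BC}. For two submersions $\pi_1\colon M\to B$ and $\pi_2\colon B\to S$, he proved in \cite[\S5]{B3} that $\pi_{2!}\pi_{1!}$ and $(\pi_2\pi_1)_!$ agree on the subgroup $MK^0(M)$ of classes with constant Chern character form. For a general class $x$ he conjectured that
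\begin{equation}\label{conj}
\pi_{2!}\pi_{1!}x-(\pi_2\pi_1)_!x=\Big(0,0,-\int_{M/S}\widetilde e_{M/B/S}\wedge\hch(x)\Big),
\end{equation}
where $\widetilde e_{M/B/S}$ is a transgressed Euler form. (The sign is discussed in section \ref{main}.) More precisely, he conjectured an identity between the forms $\tau$, modulo exact forms, which implies \eqref{conj}.

This identity is proved here for all bundles and all connections, and for a larger class of fibres: they need not be orientable, and they may be compact manifolds with corners. Each boundary hypersurface carries the absolute or the relative boundary condition. The integral in \eqref{conj} then becomes a sum over the faces of the fibre, in which a face of codimension $j$ has weight $\pm2^{-j}$. The Euler operator may also be replaced by the Dirac operator of any graded Clifford module. The metrics are assumed to be products near the boundary. Relative $K$-theory, the other subject of \cite{B3}, is not considered.

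The closest earlier results concern closed fibres. Bunke and Schick proved that the spin$^c$ direct image in smooth $K$-theory is functorial \cite[Theorem 3.23]{BS}. Liu proved functoriality formulas for equivariant $\eta$-forms, both for invertibly perturbed operators \cite{L1} and for operators whose kernels are vector bundles \cite{L2}, up to the Chern character of a $K$-theory class of the base. Formulas involving spectral sequences are given in \cite{BM} and \cite{LZ}. For closed oriented fibres, \eqref{conj} is a close analogue of these results, and the additional information here is that no undetermined class remains once Berthomieu's link is used. For fibres with boundary or corners I know of no earlier formula.

Those works rest on the adiabatic limit of heat kernels, which is not used below. As in \cite{B3}, the defect is shown to vanish because of its formal properties. The property used there, vanishing on flat bundles, only controls rationally trivial bundles, and it is replaced here by excision. The rotation which proves excision is borrowed from Bunke's relative index theorem \cite{Bu}. The reduction to a compact structure group through an embedding is inspired by \cite{AS}, and the use of the vanishing of odd cohomology by \cite{BSu}.

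Section \ref{direct} defines the direct image for fibres with corners. Section \ref{topol} constructs the link between the one-step and two-step index bundles, and the defect class. The behaviour of this class under cutting and pasting is the subject of section \ref{cut}, and a vanishing principle is proved in section \ref{vanish}. The theorem and its consequences are in section \ref{main}.

\section{Direct image for fibres with corners:}\label{direct}
\subsection{Triples, links and index bundles:}
Manifolds are compact and may have corners, unless they are introduced as open subsets. The sign $\equiv$ denotes equality modulo exact forms.

The group $\Kh(M)$ is generated by triples $(\xi,\nabla,\alpha)$, where $\xi$ is a complex vector bundle, $\nabla$ is any connection on it, and $\alpha$ is an odd complex form modulo exact forms. The relations are additivity and $(\xi,\nabla_0,\alpha)=(\xi,\nabla_1,\alpha+\cs(\nabla_0,\nabla_1))$, where the Chern--Simons form satisfies $d\cs(\nabla_0,\nabla_1)=\ch(\nabla_1)-\ch(\nabla_0)$. Put
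\[[\xi]=(\xi,\nabla,0),\qquad a(\alpha)=(0,0,-\alpha),\qquad \hch(\xi,\nabla,\alpha)=\ch(\nabla)-d\alpha.\]

A \emph{link} from a virtual bundle $F=F^+-F^-$ to $G=G^+-G^-$ is a stable isotopy class of stable isomorphisms $F^+\oplus G^-\to G^+\oplus F^-$ \cite[\S2.1.2]{B1}. A virtual bundle on $B\times[0,1]$ gives a link between its two ends. If $F$ and $G$ carry connections, a link $\lambda$ has a Chern--Simons form, additive under sums and compositions, with
\begin{equation}\label{link}
d\cs(\lambda)=\ch(G)-\ch(F),\qquad [G]-[F]=a(\cs(\lambda)).
\end{equation}

Let $D^+\colon\mathcal H^+\to\mathcal H^-$ be a continuous family of Fredholm operators. A \emph{stabiliser} is a map $\psi\colon\eta\to\mathcal H^-$ from a vector bundle such that $D^++\psi$ is onto. The corresponding \emph{index bundle} is $F_\psi=\mathcal K-\eta$, where $\mathcal K={\rm Ker}(D^++\psi)$. Adding to $\eta$ a summand on which $\psi$ vanishes adds the same summand to $\mathcal K$. After such additions, two stabilisers are joined by the path $((1-r)\psi_0,r\psi_1)$. So all index bundles of a family are canonically linked, and these links are transitive, as one sees by using a triangle instead of a segment. In the same way a path of families links the index bundles of its ends. These are the canonical links of \cite[\S3.1]{B1}.

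\subsection{Fibrations and boundary conditions:}\label{fib}
Let $\pi\colon M\to B$ be a smooth fibre bundle. Suppose that its fibrewise boundary is a union of subbundles $W_1,\dots,W_k$ of boundary hypersurfaces, called \emph{walls}, and that a corner point of codimension $j$ lies in exactly $j$ walls. A wall may be disconnected or empty. For $I\subset\{1,\dots,k\}$ put $W_I=\bigcap_{i\in I}W_i$, with $W_\emptyset=M$. Fix compatible collars $W_I\times[0,c)^I$ over $B$. An object is \emph{of product type} if it is a product on some smaller collars.

A \emph{fibration} will mean such a bundle together with the following data, all of product type:
\begin{itemize}
\item a metric on $TM/B$ and a horizontal distribution, which determine Bismut's connection $\nabla_{TM/B}$;
\item a $\Z/2$-graded hermitian Clifford module $\Sigma$ over $TM/B$, with a unitary Clifford connection;
\item for each $i$, an even parallel unitary involution $\gamma_i$ of $\Sigma|_{W_i}$, which anticommutes with the Clifford action $c(n_i)$ of the unit normal and commutes with that of $TW_i/B$. The $\gamma_i$ commute with one another on the corners.
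\end{itemize}
The boundary condition is $\gamma_is=s$ on $W_i$. In the \emph{Euler case}, $\Sigma=\Lambda (TM/B)^*\otimes\C$ and $\gamma_i$ is the reflection in $W_i$ multiplied by a sign $\epsilon_i$. The sign $+$ gives the absolute condition and the sign $-$ the relative one.

Every bundle $\xi$ on $M$ has a unitary connection of product type, and any two are joined by such a connection on $M\times[0,1]$. Indeed, one can pull back an arbitrary unitary connection by a map which retracts small collars onto the faces. Given such a connection, glue $2^k$ copies of $M$ along the walls, and glue the copies of $\Sigma$ by the $\gamma_i$. This gives a fibration $\check M\to B$ with closed fibres and commuting reflections $g_1,\dots,g_k$. Let $\mathcal E\to B$ be the bundle of smooth fibrewise sections of $\Sigma\otimes\xi$ over $\check M$ which are invariant under all the $g_i$. Denote by $D$ and $\mathbb B_t$ the restrictions to $\mathcal E$ of the Dirac operator and of the rescaled Bismut superconnection \cite[chapter 10]{BGV}. Thus $D$ is the Dirac operator of $M$ with the above boundary conditions.

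Let $\Sigma_I\subset\Sigma|_{W_I}$ be the subbundle fixed by all $\gamma_i$, $i\in I$. It is a graded Clifford module over $TW_I/B$, and multiplication by the normals identifies $\Sigma$ with $\Lambda\R^I\hot\Sigma_I$ on the collar. Put
\begin{equation}\label{defE}
\E(\alpha)=\sum_I2^{-|I|}\int_{W_I/B}\omega(\Sigma_I)\wedge\alpha .
\end{equation}
Here $\omega$ is the Atiyah--Singer index form, with values in the orientation bundle. In even rank it is the product of the $\widehat A$-form and the relative Chern character, and in odd rank it is $0$. In the Euler case $\omega(\Sigma_I)=\epsilon_I\,e(\nabla_{TW_I/B})$, where $\epsilon_I=\prod_{i\in I}\epsilon_i$.

An index form vanishes wherever the module has a parallel odd automorphism anticommuting with the Clifford action. Near $W_I\cap W_j$, for $j\notin I$, the operator $c(n_j)\gamma_j$ is such an automorphism of $\Sigma_I$. So $\omega(\Sigma_I)$ vanishes near the fibrewise boundary of $W_I$, and $\E$ commutes with $d$.

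\subsection{The form $\tau$:}
Choose a smooth stabiliser $\psi\colon\eta\to\mathcal E^-$ of $D^+$ and a unitary connection on $\eta$. Give $\mathcal K$ the projected connection. Let $\chi$ be a smooth function equal to $0$ on $[0,\frac12]$ and to $1$ on $[1,\infty)$, and put
\[\mathbb A_t=\mathbb B_t\oplus\nabla_\eta+\sqrt t\,\chi(t)(\psi+\psi^*),\qquad
\tau_\psi=\int_0^\infty\phi\,\Trs\Big(\frac{\partial\mathbb A_t}{\partial t}e^{-\mathbb A_t^2}\Big)dt,\]
where $\phi$ divides forms of degrees $2j-1$ and $2j$ by $(2\pi i)^j$.

\begin{lemma}\label{Ltau}
The integral converges, and $d\tau_\psi=\E(\ch(\xi))-\ch(F_\psi)$.
\end{lemma}
\begin{proof}
For closed fibres, the $t$-derivative of $\phi\Trs e^{-\mathbb A_t^2}$ is minus the differential of the integrand. As $t\to\infty$, this form tends to $\ch(\mathcal K)$ and the integrand is $O(t^{-3/2})$. See \cite[chapter 9]{BGV} and \cite[\S\S2.3--2.5]{B2}. The proofs use only elliptic estimates and the gap at $0$ in the spectrum of $D+\psi+\psi^*$, so they apply to the invariant sections on $\check M$.

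For $t\le\frac12$ the summand $\eta$ splits off. The supertrace of an operator $A$ on $\mathcal E$ is $2^{-k}\sum_I\Trs(g_IA)$ computed on $\check M$, where $g_I=\prod_{i\in I}g_i$. Up to $O(t^\infty)$, the term $g_I$ localises near the fixed set $\check W_I$ of $g_I$, which is made of $2^{k-|I|}$ copies of $W_I$. Near this set, $\mathbb B_t$ is the sum of the superconnection of $(\check W_I,\Sigma_I\otimes\xi)$ and of $\sqrt t(d+d^*)$ on $\R^I$, and $g_I$ is induced by $-1$ on $\R^I$. Each line of $\R^I$ contributes the factor
\[2\int_\R(4\pi t)^{-1/2}e^{-x^2/t}dx=1.\]
The term $d+d^*$ of $\partial\mathbb B_t/\partial t$ contributes nothing, being odd on $\Lambda\R^I$. The term $g_I$ thus has the same small time expansion as the ordinary supertrace for $\check W_I$.

If the fibres of $\check W_I$ have even dimension, its Chern character tends to $\int_{\check W_I/B}\omega(\Sigma_I)\ch(\xi)$ and its transgression integrand is $O(t^{-1/2})$, by \cite[Theorems 10.23 and 10.32]{BGV}. These results rest on a pointwise computation, so they need no orientation. If the dimension $n$ is odd, the product of the grading with $c(e_1)\cdots c(e_n)$ is a locally defined odd automorphism which supercommutes with the superconnection. All local supertraces in both expansions then vanish. Summing over $I$ gives the lemma.
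\end{proof}

The form $\tau_\psi$ commutes with base change and direct sums. Tensoring $\xi$ and $\psi$ by a bundle $\zeta$ with unitary connection on $B$ multiplies it by $\ch(\zeta)$. Now let the connection and the stabiliser vary over $B\times[0,1]$, and let $\lambda$ be the resulting link. Lemma \ref{Ltau} and Stokes' formula give
\begin{equation}\label{var}
\tau_{\psi_1}-\tau_{\psi_0}\equiv\E\big(\cs(\nabla_0,\nabla_1)\big)-\cs(\lambda).
\end{equation}

Let $\nabla$ be an arbitrary connection on $\xi$, and $\nabla_0$ a unitary one of product type. A \emph{representative} of the direct image of $\xi$ is a virtual bundle $F$ with connection, together with a link $\lambda$ from an index bundle $F_\psi$ of $\nabla_0$ to $F$. Put
\begin{equation}\label{deftau}
\tau(\xi,F)=\tau_\psi+\E\big(\cs(\nabla_0,\nabla)\big)-\cs(\lambda).
\end{equation}
Then $d\tau(\xi,F)=\E(\ch(\nabla))-\ch(F)$. By \eqref{var}, the class of $\tau(\xi,F)$ modulo exact forms is independent of $\nabla_0$ and $\psi$. It extends additively to virtual bundles $\xi$. By \eqref{link} and \eqref{deftau}, the formulas
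\begin{equation}\label{push}
\pi_![\xi]=[F]+a(\tau(\xi,F)),\qquad \pi_!a(\alpha)=a(\E(\alpha))
\end{equation}
define a morphism $\pi_!\colon\Kh(M)\to\Kh(B)$, and $\hch\circ\pi_!=\E\circ\hch$.

In the Euler case with closed oriented fibres, $\tau$ and $\pi_!$ are those of \cite{B2}. The constructions are the same for unitary connections, and both obey \eqref{var}, which follows from naturality and the formula for $d\tau$.

\section{Topological $K$-theory:}\label{topol}
\subsection{Double fibrations:}
A \emph{double fibration} consists of fibrations $\pi_1\colon M\to B$ and $\pi_2\colon B\to S$ such that $\pi_1$, with all its data, is a product over the collars of $\pi_2$. The composite $\pi_{12}=\pi_2\pi_1$ is made into a fibration as follows. Its walls are those of $\pi_1$ and the preimages of those of $\pi_2$. Its metric is the orthogonal sum on $TM/S=TM/B\oplus\pi_1^*TB/S$. Its module is $\pi_1^*\Sigma_2\hot\Sigma_1$, with the involutions of the two factors. Its horizontal distribution and its Clifford connection are chosen arbitrarily, subject to \S\ref{fib}, and are part of the data. In the Euler case the Clifford connection is the one induced by $\nabla_{TM/S}$. Subscripts $1$, $2$ and $12$ will refer to these three fibrations.

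The bundle $TM/S$ and its module also carry a second pair of connections, namely $\nabla_{TM/B}\oplus\pi_1^*\nabla_{TB/S}$ and the tensor product connection. For this pair, the index form of each face is the product of the index forms of its two factors. (If a factor has odd rank, both sides vanish, because of the odd automorphism used in lemma \ref{Ltau}.) Let $\widetilde\omega_I$ be the transgression of the index form of $W_I$ along the segment from the first pair to the second. It vanishes near the fibrewise boundary of $W_I$. Hence
\begin{equation}\label{tE}
\tE(\alpha)=\sum_I2^{-|I|}\int_{W_I/S}\widetilde\omega_I\wedge\alpha
\quad\text{satisfies}\quad d\,\tE+\tE\,d=\E_2\E_1-\E_{12}.
\end{equation}
In the Euler case $\widetilde\omega_\emptyset$ is the form $\widetilde e_{M/B/S}=\widetilde e(\nabla_{TM/S},\nabla_{TM/B}\oplus\pi_1^*\nabla_{TB/S})$ of \cite{B3}, and $\widetilde\omega_I$ is $\epsilon_I$ times the same form for the face $W_I$.

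\subsection{Adiabatic limit of the resolvent:}
Let $\xi$ carry a unitary connection of product type, and let $(\eta,\psi)$ be a smooth stabiliser for $\pi_1$, of product type on $B$. Let $\mathcal H\to S$ be the Hilbert bundle of sections of $\Sigma_2\hot(\mathcal E_1\oplus\eta)$ along the fibres of $\pi_2$. As always, sections are invariant sections on the doubles, so integration by parts produces no boundary term.

Put $D^V=D_1+\psi+\psi^*$, and let $p$ be the orthogonal projection onto its fibrewise kernel $\mathcal K$. Let $D^H=\sum c(f_b)\nabla_{f_b}$ be the Dirac operator of $\pi_2$ with coefficients in $\mathcal E_1\oplus\eta$, with its unitary connection. Then $pD^Hp$ is the Dirac operator $D_2^{\mathcal K}$ with coefficients in $\mathcal K$. Comparing principal symbols gives
\[D_{12}\oplus D_2^\eta=D^V+D^H+R\]
with $R$ bounded.

\begin{lemma}\label{Ladia}
Let $R_\theta$, $\theta\in[0,1]$, be a norm continuous path of families of bounded odd selfadjoint operators, and put $D_\theta=\theta^{-1}D^V+D^H+R_\theta$. As $\theta\to0$,
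\[(D_\theta+i)^{-1}\longrightarrow p\,(D_2^{\mathcal K}+pR_0p+i)^{-1}p\]
in norm, uniformly on $S$.
\end{lemma}
\begin{proof}
For $\theta>0$, $D_\theta$ is a bounded perturbation of a first order elliptic operator, and it is selfadjoint on $H^1$. The operator $[D^H,p]$ is bounded, since $p$ is a smooth family of smoothing operators along the fibres of $\pi_1$. So the off-diagonal part $O_\theta$ of $D_\theta$ with respect to $p$ is uniformly bounded.

The operator $D^VD^H+D^HD^V$ is built from the covariant derivatives of $D^V$. It is therefore the sum of a first order operator along the fibres of $\pi_1$ and of a bounded operator. If $ps=0$, the spectral gap gives $\|s\|\le C\|D^Vs\|$, and the fibrewise elliptic estimate then gives
\[\|(\theta^{-1}D^V+D^H)s\|^2\ge(\theta^{-2}-C'\theta^{-1})\|D^Vs\|^2.\]
Thus the block of $G_\theta=(D_\theta-O_\theta+i)^{-1}$ on ${\rm Ker}\,p$ is $O(\theta)$. It follows that $G_\theta$ has the announced limit and that $G_\theta O_\theta G_\theta=O(\theta)$. One concludes with the identity
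\[(D_\theta+i)^{-1}=G_\theta-G_\theta O_\theta G_\theta+G_\theta O_\theta G_\theta O_\theta(D_\theta+i)^{-1}.\qedhere\]
\end{proof}

\subsection{The link and the defect class:}
Take $R_\theta=\theta R$. The orthogonal projection onto the graph of $D_\theta^+$ in $\mathcal H^+\oplus\mathcal H^-$ has entries $(1+D_\theta^2)^{-1}$, $D_\theta(1+D_\theta^2)^{-1}$ and $1-(1+D_\theta^2)^{-1}$. By lemma \ref{Ladia} it extends norm continuously to $\theta=0$, in local trivialisations over $S$. Projecting the graphs to $\mathcal H^-$ gives a Fredholm family over $S\times[0,1]$. At $\theta=1$ it is $(D_{12}\oplus D_2^\eta)^+$. At $\theta=0$ it is the sum of $(D_2^{\mathcal K})^+$ and the identity of $(1-p)\mathcal H^-$. Subtracting an index bundle of $D_2^\eta$, one obtains a link $\ell$ from the index bundles of $\mathcal K-\eta$ for $\pi_2$ to those of $\xi$ for $\pi_{12}$.

This link commutes with base change, with direct sums and with tensor products by bundles on $S$. A summand of $\eta$ on which $\psi$ vanishes only adds a constant summand to $D_\theta$. Performing the construction over $S\times[0,1]$ therefore shows that $\ell$ is independent of the connection and of the stabiliser, up to the canonical links. The operators $\mathcal D^\theta_\psi$ of \cite[\S2.3]{B3} have the form of lemma \ref{Ladia} for another path $R_\theta$, and these paths form a convex set. So in the situation of that paper, $\ell$ is its link $[\ell_{\rm top}]$.

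Now let $\nabla$ be any connection on $\xi$. Let $F$ and $G$ be representatives of the direct images of $\xi$ by $\pi_1$ and $\pi_{12}$, and let $H$ be a representative of the direct image of $F$ by $\pi_2$. A link between virtual bundles on $B$ induces one between their index bundles, by joining the connections. Hence $\ell$ gives a link from $H$ to $G$, still denoted $\ell$. Put $\tau_1=\tau(\xi,F)$, $\tau_2=\tau(F,H)$, $\tau_{12}=\tau(\xi,G)$, and
\begin{equation}\label{delta}
\delta=\tau_{12}+\cs(\ell)+\tE(\ch(\nabla))-\tau_2-\E_2(\tau_1).
\end{equation}

\begin{lemma}\label{Ldelta}
The form $\delta$ is closed, and its class is independent of $\nabla$, $F$, $G$ and $H$. It defines a morphism $\delta\colon K^0(M)\to H^{\rm odd}(S,\C)$ with the following properties:
\begin{itemize}
\item[\rm(N)] $\delta$ commutes with isomorphisms and with base changes $S'\to S$;
\item[\rm(L)] $\delta(\pi_{12}^*\zeta\cdot x)=\ch(\zeta)\,\delta(x)$ for $\zeta\in K^0(S)$.
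\end{itemize}
\end{lemma}
\begin{proof}
Closedness follows from \eqref{link}, \eqref{tE} and the formula for $d\tau$. If $G$ or $H$ is changed through a link, the change of $\cs(\ell)$ cancels that of $\tau_{12}$ or $-\tau_2$. Changing $F$ through a link $\lambda$ adds $-\cs(\lambda)$ to $\tau_1$ and $\E_2(\cs(\lambda))$ to $\tau_2$. Changing $\nabla$ to $\nabla'$ adds $(\E_{12}+\tE d-\E_2\E_1)\cs(\nabla,\nabla')$ to $\delta$, and this is exact by \eqref{tE}. Finally, each term of \eqref{delta} is additive and satisfies the analogues of (N) and (L).
\end{proof}

Property (N), applied to the two ends of $S\times[0,1]$, shows that $\delta$ is also invariant under deformations of the data of the double fibration.

\section{Cutting and pasting:}\label{cut}
\subsection{Glued bundles:}
Let $M'\to B'\to S$ and $M''\to B''\to S$ be double fibrations, with walls labelled by the same sets. They are said to \emph{share} $U\to V$ if $U$ is an open subset of both $M'$ and $M''$, $V$ is an open subset of both $B'$ and $B''$ containing the image of $U$, and the projections, the labelled walls and all the data agree on $U$ and $V$.

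A \emph{glued bundle} consists of a compact set $C\subset U$, of bundles $\xi_U$, $\xi'$ and $\xi''$ on $U$, $M'\setminus C$ and $M''\setminus C$, and of an isomorphism
\[\xi_U\cong\xi'\oplus\xi''\qquad\text{over }U\setminus C.\]
One is free to enlarge $C$. A section is a triple $(s_U,s',s'')$ with $s_U=s'\oplus s''$ on $U\setminus C$. Metrics and connections are defined in the same way, and will be unitary and of product type. They exist by a partition of unity, after enlarging $C$, and over $S\times[0,1]$ they can be prescribed at both ends. A pair of ordinary bundles on $M'$ and $M''$ is a glued bundle with $C=\emptyset$.

A \emph{glued form} is a triple of forms with $\alpha_U=\alpha'+\alpha''$ on $U\setminus C$. The Chern character of a glued bundle is an example. Choose $\rho\in C_c^\infty(U,[0,1])$, of product type and equal to $1$ near $C$. A glued form gives the pair of ordinary forms
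\[\big(\rho\alpha_U+(1-\rho)\alpha',\ (1-\rho)\alpha''\big)\]
on $M'$ and $M''$. This identifies glued forms with pairs of forms modulo the pairs $(\sigma,-\sigma)$ with $\sigma$ compactly supported in $U$, and the identification commutes with $d$. Hence $\E_1$ sends glued forms to glued forms on $(B',B'',V)$, the operators $\E_2$, $\E_{12}$ and $\tE$ send glued forms to forms on $S$, and \eqref{tE} still holds.

\begin{lemma}\label{Lglue}
Lemmas \ref{Ltau} and \ref{Ladia} hold for a glued bundle $\xi$. For $\pi_1$, the objects $\eta$, $\mathcal K$ and $\tau_\psi$ are then glued objects on $(B',B'',V)$. Formula \eqref{delta}, computed with index bundles, defines a class $\delta(\xi)$ which is invariant under homotopies of glued bundles. For a pair of ordinary bundles it is the sum of their two classes.
\end{lemma}
\begin{proof}
Pass to the doubles. Put $O_1=U$, $O_2=(M'\setminus C)\sqcup(M''\setminus C)$, $\rho_1=\rho$ and $\rho_2=1-\rho$. Multiplication by $\rho_j$ sends glued sections to ordinary sections with compact support in $O_j$. Conversely such sections extend by zero to glued sections, and on them $D$ and $\mathbb B_t$ are the usual operators. Define the $L^2$ norm by $\sum_j\int_{O_j}\rho_j|s|^2$. Sobolev spaces, Rellich's lemma, the elliptic estimates and selfadjointness follow from this partition of unity as on a closed manifold. Parallel transport along short horizontal paths trivialises the bundle $\mathcal E$ of fibrewise glued sections locally.

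Let $k_j$ be the formal solution of the heat equation on $O_j$, truncated at a high order and cut off close to the diagonal. Then $k_1\rho_1+k_2\rho_2$ is an approximate heat kernel on $\mathcal E$, and the Volterra series turns it into the true one \cite[\S\S2.4--2.5 and appendix to chapter 9]{BGV}. So the heat operator is smoothing and smooth in the parameters, and the small time expansions of its supertraces are the integrals of the usual local densities against $\rho_1$ and $\rho_2$. The local index theorem computes the limit of these densities pointwise. Theorem 10.32 of \cite{BGV} is deduced from it by treating the scale of the metric as one more parameter, which is compatible with gluing. These facts are all that the proofs of lemmas \ref{Ltau} and \ref{Ladia} use.

It remains to find a stabiliser for $\pi_1$. The bundle $\mathcal E_1$ is a glued bundle of infinite rank on $(B',B'',V)$, with compact set $\pi_1(C)$. A section of $\mathcal E_1^-$ with compact support in $V$ or in $B'\setminus\pi_1(C)$ defines a map of glued bundles from the pair $(\C,0)$ to $\mathcal E_1^-$. A section with compact support in $B''\setminus\pi_1(C)$ defines one from $(0,\C)$. By compactness, finitely many such sections of product type give a stabiliser. Outside a compact subset of $V$ it is a direct sum, so $\mathcal K$ and $\tau_\psi$ are glued objects.

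The form \eqref{delta} is now defined and closed, and it commutes with base change. Its class is therefore homotopy invariant. It is independent of the stabilisers, since any two are homotopic after adding summands on which they vanish. For a pair of ordinary bundles, all choices can be made separately on the two double fibrations.
\end{proof}

\subsection{Excision and change of boundary condition:}
For $r\in[0,1]$ let $\mathcal R_r$ be the rotation of angle $\pi r/2$, acting on the sum of two copies of any bundle.

\begin{lemma}\label{Lexc}
The class $\delta$ has the following property:
\begin{itemize}
\item[\rm(X)] if two double fibrations share $U\to V$, then $\delta$ takes the same value on the images in $K^0(M')$ and $K^0(M'')$ of any element of $K_c^0(U)$.
\end{itemize}
\end{lemma}
\begin{proof}
Write the element as $\xi-\C^m$, where $\xi$ is a bundle on $U$ identified with $\C^m$ outside a compact set $C$. Let $\xi_{M'}$ and $\xi_{M''}$ be its trivial extensions. Glue $\xi\oplus\C^m$ on $U$ to the trivial bundles $\C^m$ on $M'\setminus C$ and $M''\setminus C$ by $\mathcal R_r$. At $r=0$ this is the pair $(\xi_{M'},\C^m)$. At $r=1$ it is isomorphic to the pair $(\C^m,\xi_{M''})$. Now apply lemma \ref{Lglue}.
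\end{proof}

Let $W$ be a wall of $\pi_{12}$, with involution $\gamma$, and let $M^\pm$ denote the double fibration with $\gamma$ replaced by $\pm\gamma$. Let $M^W$ be the double of $M$ along $W$. Let $L^\pm$ be the cylinder $W\times[0,c]$, with the data of a small collar, the involution $\pm\gamma$ at $0$ and the involution $\gamma$ at $c$. These are double fibrations. If $W$ is a wall of $\pi_1$, their middle space is $B$. If $W$ is the preimage of a wall $W_B$ of $\pi_2$, it is the double of $B$ along $W_B$, or $W_B\times[0,c]$. A bundle $\xi$ on $M$ induces a bundle on each of them; write $\delta(M^\pm)$, $\delta(M^W)$ and $\delta(L^\pm)$ for the corresponding classes.

\begin{lemma}\label{Lwall}
One has
\[\delta(M^+)+\delta(M^-)=\delta(M^W),\qquad\delta(M^+)-\delta(M^-)=\delta(L^+)-\delta(L^-).\]
\end{lemma}
\begin{proof}
The even and odd sections on $M^W$ are the sections for $M^+$ and $M^-$. If $W$ is a wall of $\pi_1$, use the direct sum of stabilisers for $M^+$ and $M^-$. Otherwise, lift a stabiliser from $B$ to its double. All the operators then split, and so do $\tau_{12}$, $\tau_2$ and $\ell$. In the first case $\tau_1$ splits too, and in the second it is lifted from $B$. For a face $W_I$ contained in $W$, replacing $\gamma$ by $-\gamma$ replaces $\Sigma_I$ by $c(n)\Sigma_I$, which is isomorphic to $\Sigma_I$ with the opposite grading. The contributions of these faces to \eqref{defE} and \eqref{tE} thus cancel in the sum, while the other faces are counted twice. This proves the first formula.

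For the second, $M^+$ and $L^-$ share $U=W\times(\frac c3,\frac{2c}3)$, with $V=B$ or $V=W_B\times(\frac c3,\frac{2c}3)$. Take $C=W\times\{\frac c2\}$, and call $x$ the collar coordinate. Glue $\xi\oplus\xi$ on $U$ to the two copies of $\xi$ by the identity where $x>\frac c2$ and by $\mathcal R_r$ where $x<\frac c2$. At $r=0$ the class is $\delta(M^+)+\delta(L^-)$.

At $r=1$ the two pieces $W\times[0,\frac c2)$ are exchanged. After changing their sign on one piece, glued sections are exactly pairs of sections for $M^-$ and $L^+$, with the same operators. If $V=B$, use the direct sum of stabilisers for $M^-$ and $L^+$. Otherwise, take a stabiliser on $B$ which is a product on the collar, and exchange the pieces of $\eta$ in the same way. Every term of \eqref{delta} is then the sum of the terms for $M^-$ and $L^+$. So the class at $r=1$ is $\delta(M^-)+\delta(L^+)$, and lemma \ref{Lglue} concludes.
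\end{proof}

\section{A vanishing principle:}\label{vanish}
\begin{proposition}\label{Pvan}
Suppose given a morphism $\delta\colon K^0(M)\to H^{\rm odd}(S,\C)$ for every double fibration $M\to B\to S$ with closed fibres. If {\rm(N)}, {\rm(L)} and {\rm(X)} hold, then $\delta=0$.
\end{proposition}
\begin{proof}
Fix a double fibration and $x\in K^0(M)$.

\emph{Step 1: reduction to a class supported near a section.}
Choose an even integer $N>2\dim M$ and an embedding $\iota\colon M\to\R^N$. Let $\nu\to M$ be the normal bundle of the fibres $\iota(M_s)$. Put $\Sph^N=\R^N\cup\{\infty\}$, and for a small $\varepsilon>0$ let
\[X=\big\{(s,u,r)\in S\times\Sph^N\times[-1,1]:\ {\rm dist}\big((u,r),\iota(M_s)\times\{0\}\big)\ge\varepsilon\big\}.\]
This is a bundle over $S$ with oriented fibres. Its fibrewise boundary consists of $X_\pm=S\times\Sph^N\times\{\pm1\}$ and of
\[P=\{(m,w,r):\ m\in M,\ w\in\nu_m,\ |w|^2+r^2=\varepsilon^2\},\qquad u=\iota(m)+w.\]

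Represent the Bott class $\beta\in K_c^0(\R^N)$ with support in a ball of radius $\varepsilon'<\varepsilon$, and write $\beta(f)$ for its pullback by a map $f$. On $X\times_SM$, with points $(s,u,r,m')$, consider the class $\beta(u-\iota(m'))\cdot x(m')$. Its support does not meet $\{r=0\}$. Let $y\in K^0(X\times_SM)$ be its part over $\{r>0\}$.

Over $X_-$ the class $y$ vanishes. Over $X_+$ it equals $\beta\times x$, by the homotopy $u-t\iota(m')$, so that $\delta(y)|_{X_+}=\ch(\beta)\times\delta(x)$ by (N) and (L). Stokes' formula along the fibres of $X\to S$ gives
\begin{equation}\label{stokes}
\delta(x)=\pm\int_{P/S}\delta(y|_P).
\end{equation}
It is thus enough to prove that $\delta(y|_P)=0$. The fibration $P\times_SM\to P$ has the section $m'=m$. On the support of $y|_P$ one has $|w|\le\varepsilon'$, because $|w|$ is the distance from $u$ to $\iota(M_s)$, and hence $|\iota(m)-\iota(m')|\le2\varepsilon'$.

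\emph{Step 2: passage to sphere bundles.}
Put $T_1=TM/B$ and $T_2=\pi_1^*TB/S$, with their modules $\Sigma_1$ and $\Sigma_2$, and pull them back to $P$. Let $\Sph(T_j)$ be the unit sphere bundle of $\R e\oplus T_j$. The module $\Lambda\R\hot\Sigma_j$ over $\R e\oplus T_j$ has an odd involution $\widehat c$ anticommuting with the Clifford action, namely the sum of exterior and interior multiplication by $e$. For a unit vector $q$, the fixed space of $\widehat c\,c(q)$ is a graded module over $q^\perp$, and it equals $\Sigma_j$ at $q=e$. With these modules and any connections, one obtains a double fibration
\begin{equation}\label{model}
\Sph(T_1)\times_P\Sph(T_2)\longrightarrow\Sph(T_2)\longrightarrow P .
\end{equation}

For a small vector $v=(v_1,v_2)\in T_1\oplus T_2$ at $m$, define a point $m'(v)$ as follows. First follow the geodesic of the fibre of $\pi_1$ with initial velocity $v_1$. Then follow the horizontal lift of the geodesic of the fibre of $\pi_2$ with initial velocity $v_2$. The point $\pi_1(m'(v))$ depends only on $v_2$. Together with the exponential maps of the spheres at $e$, this identifies a neighbourhood $U\to V$ of the section in $P\times_SM\to P\times_SB$ with a neighbourhood of the poles in \eqref{model}.

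After shrinking $U$ and $V$, the data of \eqref{model} can be deformed so as to agree there with those of $P\times_SM$. For the metrics and horizontal distributions, use a cutoff function and convexity, and transport the Clifford action by the positive isometry between the old and new metrics. The modules agree along the section, hence near it by radial parallel transport. For their connections, use convexity again. By (N), this deformation does not change $\delta$.

In the coordinate $v$ one has
\[u-\iota(m')=w-d\iota(v)+O(|v|^2),\]
and $(v,w)\mapsto w-d\iota(v)$ is an isomorphism $T_1\oplus T_2\oplus\nu\to\R^N$. Deform the remainder linearly to $0$, and deform $d\iota$ to an isometry $h\colon T_1\oplus T_2\to\nu^\perp$ by polar decomposition. If $U$ is small, the norm of the map stays bounded below by a positive multiple of $|v|+|w|$. So for $\varepsilon'$ small enough the supports stay in a compact subset of $U$. Moreover $x(m')$ may be replaced by $x(m)$, since $U$ can be chosen to retract onto the section. Hence $y|_P$ is the image of $x(m)\cdot z\in K^0_c(U)$, where $z$ is the part of $\beta(w-h(v))$ over $\{r>0\}$. By (X) and (L),
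\[\delta(y|_P)=\ch(x)\,\delta(z),\]
where $\delta(z)$ is computed in \eqref{model}.

\emph{Step 3: parity.}
Work over one component of $M$, and let $n$ be the rank of $T_1\oplus T_2$. The group $\mathcal G$ of automorphisms of a fibre of $(T_1,\Sigma_1,T_2,\Sigma_2)$ is a compact Lie group. Let $o$ be its character $\det(T_1\oplus T_2)$. The cohomology of $B\mathcal G$ with coefficients in $\C$ or $o$ is the invariant part of $H^*(B\mathcal G^0,\C)$ or $H^*(B\mathcal G^0,\C)\otimes o$, so it lies in even degrees. If $n$ is odd, then $H^*(B\mathcal G,o)=0$. Indeed, the element acting by $-1$ on the $T_j$ and by the grading on the $\Sigma_j$ is central, and it acts by $-1$ on $o$.

Let $Z$ be a closed $(\dim M)$-connected manifold with a free $\mathcal G$-action. Let ${\rm St}$ be the Stiefel manifold of isometric embeddings $\R^n\to\R^N$, and put $Y=({\rm St}\times Z)/\mathcal G$. Since ${\rm St}$ is $(N-n-1)$-connected and $N-n>\dim M$, the spaces $Y$ and $B\mathcal G$ have the same cohomology in degrees at most $\dim M$, with either coefficients.

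The objects $T_j$, $\Sigma_j$, $h$ and $\nu$ are pulled back by a map $M\to Y$. Therefore \eqref{model} and $z$ are pulled back from the corresponding sphere bundle $P_Y\subset\nu\oplus\R$ over $Y$, and by (N) the class $\delta(z)$ comes from $H^{\rm odd}(P_Y,\C)$. The Thom isomorphism gives a decomposition
\[H^j(P_Y,\C)=H^j(Y,\C)\oplus H^{j-N+n}(Y,o),\]
compatible with the analogous one for $P\to M$. Let $j$ be odd. Since $N$ is even, each summand either vanishes or is a cohomology group of $Y$ of degree greater than $\dim M$. In both cases it pulls back to zero. So $\delta(z)=0$, and $\delta(x)=0$ by \eqref{stokes}.
\end{proof}

\section{Free multiplicative and multiplicative $K$-theory:}\label{main}
\subsection{Functoriality:}
Keep the notations $\tau_1$, $\tau_2$, $\tau_{12}$ and $\ell$ of \eqref{delta}.

\begin{theorem*}
Let $M\to B\to S$ be a double fibration. Its fibres may have corners and any dimensions, and need not be orientable. For every bundle $\xi$ on $M$, every connection $\nabla$ on it and all representatives $F$, $G$ and $H$,
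\begin{equation}\label{thm1}
\tau_{12}\equiv\tau_2+\E_2(\tau_1)-\cs(\ell)-\tE(\ch(\nabla)).
\end{equation}
Consequently, for every $x\in\Kh(M)$,
\begin{equation}\label{thm2}
\pi_{2!}\pi_{1!}x-\pi_{12!}x=a\big(\tE(\hch(x))\big).
\end{equation}
\end{theorem*}
\begin{proof}
Formula \eqref{thm1} says that the class $\delta$ vanishes. Say that a double fibration is \emph{of type $k$} if it has the form
\[M_0\times Q_1\times Q_2\longrightarrow B_0\times Q_2\longrightarrow S\]
with product data, where $M_0\to B_0\to S$ is a double fibration with at most $k$ walls in all, and $Q_1$, $Q_2$ are products of intervals, possibly points, with Euler modules and arbitrary signs at the ends. Every double fibration is of some type. Every bundle on $M_0\times Q_1\times Q_2$ is isomorphic to a pullback from $M_0$. The proof is by induction on $k$.

For $k=0$, fix $Q_1$ and $Q_2$ and regard $\delta$ as a morphism on $K^0(M_0)$. It satisfies (N), (L) and (X) by lemmas \ref{Ldelta} and \ref{Lexc}, so it vanishes by proposition \ref{Pvan}.

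For $k>0$, apply lemma \ref{Lwall} to a wall $W$ coming from $M_0$. The double $M^W$ is of type $k-1$. So are the cylinders $L^\pm$, the interval being added to $Q_1$ or $Q_2$. Hence $\delta(M^+)+\delta(M^-)=0$ and $\delta(M^+)-\delta(M^-)=0$. These classes lie in a complex vector space, so $\delta(M^+)=0$. This proves \eqref{thm1}.

By \eqref{push} and \eqref{link},
\[\pi_{2!}\pi_{1!}[\xi]=[H]+a(\tau_2+\E_2(\tau_1)),\qquad\pi_{12!}[\xi]=[H]+a(\cs(\ell)+\tau_{12}).\]
So \eqref{thm1} gives \eqref{thm2} for $x=[\xi]$. For $x=a(\alpha)$, formula \eqref{thm2} follows from \eqref{tE}. These elements generate $\Kh(M)$.
\end{proof}

In the Euler case with closed oriented fibres, \eqref{thm1} is the equality $\overset\approx\tau_{12}=\tau_{12}$ conjectured at the end of \cite{B3}, and \eqref{thm2} is \eqref{conj}. As printed there, the term containing $\widetilde e_{M/B/S}$ has the opposite sign, and the last display leaves out the one-step direct image. With the convention $d\widetilde e(\nabla_0,\nabla_1)=e(\nabla_1)-e(\nabla_0)$ of \cite{B1}, applying $\hch$ to both sides shows that the sign has to be the one in \eqref{conj}.

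\subsection{Consequences for the Euler operator:}
Only the Euler case is considered from now on. Let $\mathcal F^0\supset\mathcal F^1\supset\cdots$ be graded differential ideals of the de Rham complex of $S$, with $\mathcal F^0$ the whole complex. On $B$ and $M$ use the ideals generated by their pullbacks. Following Karoubi \cite{K}, consider the classes $x\in\Kh(M)$ such that the component of degree $2r$ of $\hch(x)$ lies in $\mathcal F^r$ for every $r$. Let $MK^0(M,\mathcal F)$ be their quotient by the elements $a(\alpha)$ with $\alpha\in\mathcal F^r$ of degree $2r-1$. The choice $\mathcal F^1=0$ gives the group $MK^0(M)$ of \cite{B3}. Another choice is given by the powers of the ideal of a foliation of $S$.

\begin{corollary*}
For every such filtration and every double fibration, the direct images are defined on $MK^0(\,\cdot\,,\mathcal F)$, and they satisfy $\pi_{2!}\pi_{1!}=\pi_{12!}$ there.
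\end{corollary*}
\begin{proof}
The degree of an Euler form is the dimension of the fibre. So the operators $\E$ preserve the degree, and $\tE$ lowers it by one. By the projection formula they all preserve the filtration. Hence the direct images descend, and the right hand side of \eqref{thm2} is zero in $MK^0(S,\mathcal F)$.
\end{proof}

On the whole of $\Kh$, the right hand side of \eqref{thm2} cannot be omitted. Take the projections $(s,b,z)\mapsto(s,b)\mapsto s$ of $(\R/\Z)^3$, with the fibral metric $db^2+f(b)^2dz^2$ for a nonconstant function $f>0$, and take $x=a(g(b)\,ds)$. Then $\pi_{1!}x=0$, while $\pi_{12!}x=a(\kappa\,ds)$ with $\kappa=-\frac1{2\pi}\int_0^1 gf''\,db$. This is nonzero whenever $\kappa\notin\Z$.

Fibres with boundary are also useful for closed ones. The following formula allows one to cut a closed fibre, and then to apply the theorem to each piece which is itself fibred.

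\begin{proposition}
Let $\pi\colon M\to B$ have closed fibres. Suppose that $M=M_1\cup_WM_2$ is cut along a subbundle $W$ of hypersurfaces, near which the data are products. Give $M_1$ the absolute and $M_2$ the relative boundary condition. Then for every $x\in\Kh(M)$,
\[\pi_!x=(\pi|_{M_1})_!(x|_{M_1})+(\pi|_{M_2})_!(x|_{M_2}).\]
\end{proposition}
\begin{proof}
For $x=a(\alpha)$, the two contributions of $W$ to \eqref{defE} cancel. So take $x=[\xi]$, with a unitary connection which is a product on $W\times[-c,c]$, where $M_1$ lies on the negative side. Give every cylinder over $W$ the sign $-$ at its left end and $+$ at its right end. The Euler operator of such an interval is invertible, so the supertrace of its heat operator is zero. The direct image of $[\xi]$ by such a cylinder therefore vanishes.

Apply the rotation of lemma \ref{Lwall} to $M$ and $W\times([-c,0]\sqcup[0,c])$, so as to exchange their parts over $(-\frac c2,\frac c2)$. The result is $M_1\sqcup M_2\sqcup(W\times[-c,c])$. Along this homotopy, the connection on the shared open set can be taken to be $\nabla\oplus\nabla+f\,\mathcal R_r^{-1}d\mathcal R_r$, with $f$ a function of the collar coordinate. Its Chern character has no component along $dr$, because $\mathcal R_r^{-1}d\mathcal R_r$ is traceless. By lemma \ref{Lglue} and Stokes' formula, as in \eqref{var}, the class $[F_\psi]+a(\tau_\psi)$ is the same at both ends of the homotopy.
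\end{proof}

\end{document}
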